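\documentclass[aps,prd,twocolumn,nofootinbib]{revtex4}
\usepackage{amsmath,amssymb}
\begin{document}
\newcommand{\Od}{{\cal O}}
\newcommand{\A}{{\cal A}}

\title{Cold and collisional branon dark matter}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
Branons have been considered possible self-interacting dark matter only if they are warm, with masses $M\lesssim 180$ eV. We show that they can be cold and collisional at the same time. We first compute their tree-level scattering amplitude for an arbitrary warped bulk. For degenerate branons without cubic couplings, the cross section is the same in galaxies and in clusters whatever the geometry, so that cluster limits close the warm window. We then give an anisotropic warp factor on $S^3$ for which one light branon mediates the collisions of the other two. For $M=1$--$20$ MeV, the cross section per unit mass falls from $4.5$ cm$^2$ g$^{-1}$ in dwarf galaxies to $0.004$ cm$^2$ g$^{-1}$ in clusters. The spectrum is radiatively stable, and the observed abundance is produced non-thermally, within the range of the effective theory, for a brane tension scale $f=2$ TeV.
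\end{abstract}

\maketitle

\section{Introduction}

Dark matter is known to be cold, but it need not be collisionless. Elastic scattering conducts heat into the centers of halos and can produce the cores inferred in dwarf and low surface brightness galaxies \cite{spergel}. The cross section required at relative velocities of $30$--$200$ km s$^{-1}$ is \cite{dave,KTY}:
\begin{equation}
\frac{\sigma}{M}\simeq 0.5-5\ \mbox{cm$^2$ g$^{-1}$},
\label{range}
\end{equation}
where $1$ cm$^2$ g$^{-1}=4.58\cdot 10^3$ GeV$^{-3}$. In clusters, where velocities exceed $10^3$ km s$^{-1}$, the 95\% C.L. limits are $\sigma/M<0.35$ cm$^2$ g$^{-1}$ \cite{sagunski} and $\sigma/M<0.13$ cm$^2$ g$^{-1}$ \cite{andrade}. A self-interacting dark matter (SDM) candidate therefore needs a cross section which decreases with velocity. The usual way to obtain one is to add a light mediator \cite{yukawa} (see \cite{review} for a review).

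In brane-world models, the fluctuations of the brane along the $N$ extra dimensions \cite{doma}, or branons, are dark matter candidates \cite{CDM,cosmo}. Their self-interactions were studied by Maroto \cite{maroto} for a degenerate triplet on the extra space $S^3$. He obtained
\begin{equation}
\sigma=\frac{23M^2}{384\pi v^4},\qquad v=f^2R_B,
\label{old}
\end{equation}
where $f^4$ is the brane tension and $R_B$ the radius of the sphere. Unitarity requires $M\lesssim 12$ GeV \cite{hui}, whereas cold thermal branons have $M\gtrsim 100$ GeV. He concluded that only warm branons, with $M\lesssim 180$ eV, could be collisional. Non-thermal production by misalignment was proposed in the same work as a separate scenario.

Later studies have dealt with collider and astrophysical searches \cite{pheno,magic} and with the freeze-in of scalars coupled to the energy-momentum tensor \cite{brax}. As far as we know, none has revisited that conclusion. The general mass bound has meanwhile been lowered to about $0.3$ GeV for weakly coupled scalars, and to the MeV scale or below for pseudo-Goldstone bosons dominated by derivative interactions \cite{boot}.

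In this paper we obtain two results. First, we extend (\ref{old}) to any number of extra dimensions and any warped bulk, and find that no geometry gives a significant velocity dependence to degenerate branons without cubic couplings. Second, we show that cold collisional branons exist, on the same space $S^3$ and with no additional light fields, once the warp factor is anisotropic. They satisfy (\ref{range}) together with the cluster limits. Their effective theory holds up to more than $100$ GeV, to be compared with a few MeV in the warm scenario.

Several of the ingredients come from other contexts. Cubic couplings between pseudo-Goldstone bosons were used for resonant SDM in \cite{theta}. Naturally light, composite or stable scalar mediators appear in \cite{mediators}, and freeze-in \cite{hall} was applied to SDM in \cite{regimes}. To protect the mediator mass we combine the radiative stability of harmonic potentials \cite{gegenbauer} with an exchange symmetry of the kind used in \cite{twin}.

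We begin with the branon amplitude in a general bulk. We then apply it to degenerate and to non-degenerate branons, compute the relic abundance of the latter, and close with our conclusions.

\section{Branon interactions in a general bulk}

We consider a probe brane in the bulk metric
\begin{equation}
ds^2=W^2(y)\,\eta_{\mu\nu}dx^\mu dx^\nu-g_{mn}(y)\,dy^mdy^n .
\end{equation}
As in \cite{maroto}, this background is fixed, and $f$ is much smaller than the fundamental scale of gravity $M_D$. A brane at $y=Y(x)$ has the induced metric $\hat g_{\mu\nu}=W^2\eta_{\mu\nu}-g_{mn}\partial_\mu Y^m\partial_\nu Y^n$. Its action, including the Standard Model (SM) fields, is \cite{doma}:
\begin{equation}
S_B=\int d^4x\sqrt{-\hat g}\,\left[-f^4+{\cal L}_{SM}(\hat g)\right].
\label{action}
\end{equation}
The ground state is at the minimum of $W$, where we set $W=1$.

Let us write $\hat g=W^2\eta(1-K)$ and use
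\begin{equation*}
\sqrt{\det(1-K)}=1-\tfrac12\mbox{tr}K-\tfrac14\mbox{tr}K^2+\tfrac18(\mbox{tr}K)^2+\dots
\end{equation*}
The first two terms give a sigma model with potential $V=f^4(W^4-1)$ and metric $h_{mn}=W^2g_{mn}$. We take normal coordinates of $h$ at the minimum and define $\pi^a=f^2Y^a$. Then
\begin{eqnarray}
{\cal L}_{Br}&=&\frac12\partial\pi^a\!\cdot\partial\pi^a-V
-\frac{R_{acbd}}{6f^4}\,\pi^c\pi^d\,\partial\pi^a\!\cdot\partial\pi^b\nonumber\\
&+&\frac{1}{4f^4}(\partial\pi^a\!\cdot\partial\pi^b)(\partial\pi^a\!\cdot\partial\pi^b)\nonumber\\
&-&\frac{1}{8f^4}(\partial\pi^a\!\cdot\partial\pi^a)^2+\Od(\pi^5),
\label{lag}
\end{eqnarray}
where $R_{abcd}$ is the curvature of $h$, equal to $(\delta_{ac}\delta_{bd}-\delta_{ad}\delta_{bc})/R_B^2$ on a sphere. We denote by $V_{ab\dots}$ the derivatives of $V$ at $\pi=0$, and choose the axes so that $V_{ab}$ is diagonal with entries $M_a^2$. The leading coupling to the SM is:
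\begin{equation}
{\cal L}_{Br-SM}=\frac{1}{4f^4}\left(2\,\partial_\mu\pi^a\partial_\nu\pi^a-V\eta_{\mu\nu}\right)T^{\mu\nu}_{SM}.
\label{SM}
\end{equation}

For the process $ab\to cd$ we take all momenta incoming, with $s=(p_a+p_b)^2$, $t=(p_a+p_c)^2$ and $u=(p_a+p_d)^2$. We introduce the tensors
\begin{eqnarray}
C^s&=&R_{acbd}+R_{adbc},\nonumber\\
C^t&=&R_{abcd}+R_{adcb},\nonumber\\
C^u&=&R_{abdc}+R_{acdb},
\end{eqnarray}
which satisfy $C^s+C^t+C^u=0$. The curvature vertex gives $C^s(p_a\!\cdot p_b+p_c\!\cdot p_d)/3f^4$ plus its two crossed terms. The bracket equals $s$ minus half the sum of the four squared masses, and the masses cancel when the three channels are added. The complete tree-level amplitude is therefore:
\begin{eqnarray}
\A_{abcd}&=&-V_{abcd}+\Big[\sum_e\frac{V_{abe}V_{cde}}{M_e^2-s}+\frac{s\,C^s}{3f^4}\nonumber\\
&+&\frac{P}{f^4}\,\delta_{ab}\delta_{cd}+(b\leftrightarrow c)+(b\leftrightarrow d)\Big],
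\label{amp}
\end{eqnarray}
where the exchanges act on indices and momenta, and the last two terms of (\ref{lag}) give
\begin{eqnarray}
P&=&(p_a\!\cdot p_c)(p_b\!\cdot p_d)+(p_a\!\cdot p_d)(p_b\!\cdot p_c)\nonumber\\
&-&(p_a\!\cdot p_b)(p_c\!\cdot p_d).
\end{eqnarray}
Without the $P$ terms, (\ref{amp}) is the known geometric form of the sigma-model amplitude \cite{geom}.

If a halo contains $N_h$ species of equal mass in equal proportions, the averaged cross section reads:
\begin{equation}
\frac{d\sigma}{d\Omega}=\frac{|\A|^2}{128\pi^2N_h^2\,s}.
\label{dsig}
\end{equation}
Here and below, the squared norm of a tensor is the sum of the squares of its components. In (\ref{dsig}) the indices run over those species, and a factor $1/2$ avoids counting final states twice.

\section{Degenerate branons}

We first keep the assumptions of \cite{maroto}: all $N$ branons have mass $M$ and the same abundance, and $V_{abc}=0$. The geometry is otherwise arbitrary. Now $s+t+u=4M^2$, which gives $P=M^4-tu/2$, so that:
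\begin{equation}
\A=S+\frac{sC^s+tC^t+uC^u}{3f^4}+\delta\A .
\label{deg}
\end{equation}
With $\Delta=\delta_{ab}\delta_{cd}+\delta_{ac}\delta_{bd}+\delta_{ad}\delta_{bc}$, we have defined
\begin{eqnarray}
S&=&-V_{abcd}+\frac{M^4}{f^4}\,\Delta,\\
\delta\A&=&-\frac{tu\,\delta_{ab}\delta_{cd}+su\,\delta_{ac}\delta_{bd}+st\,\delta_{ad}\delta_{bc}}{2f^4}.
\end{eqnarray}

The term $\delta\A$ is irrelevant in halos. Writing $s=M^2(4+v_{rel}^2)$, we have $|\delta\A|\leq 2NM^4v_{rel}^2/f^4$ to leading order in $v_{rel}$. On its own it would give $\sigma/M\leq M^5v_{rel}^4/(32\pi f^8)$. This is below $10^{-20}$ cm$^2$ g$^{-1}$ for $M\leq f$, $f\geq 200$ GeV and $v_{rel}\leq 10^{-2}$. By the triangle inequality, it changes $\sqrt{\sigma/M}$ by at most the square root of that number, and we drop it.

The other two terms cannot interfere, because $S$ is totally symmetric and $R_{abcd}$ is antisymmetric in each pair. The Bianchi identity implies $R_{abcd}R_{acbd}=|R|^2/2$, so each of the tensors $C$ has squared norm $3|R|^2$. Since they add up to zero, their mutual products equal $-3|R|^2/2$. Hence:
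\begin{equation}
|\A|^2=|S|^2+\frac{|R|^2}{3f^8}\left[16M^4+3s(s-4M^2)-3tu\right].
\label{squares}
\end{equation}
At threshold we obtain the general form of (\ref{old}):
\begin{equation}
\sigma_0=\frac{|S|^2}{128\pi N^2M^2}+\frac{M^2|R|^2}{24\pi N^2f^8}.
\label{sigma0}
\end{equation}
As a check, take $S^N$ with $V=M^2v^2[1-\cos(|\pi|/v)]$ and $MR_B\ll1$. In this case $S=M^2\Delta/3v^2$, $|\Delta|^2=3N(N+2)$ and $|R|^2=2N(N-1)/R_B^4$. We get $\sigma_0=(11N-10)M^2/(128\pi Nv^4)$, which is (\ref{old}) for $N=3$.

In the physical region $0\leq tu\leq(s-4M^2)^2/4$. The bracket in (\ref{squares}) thus lies between $16M^4$ and $16M^4+3s(s-4M^2)$, and at every angle:
\begin{equation}
1-\frac{v_{rel}^2}{4}\;\leq\;\frac{4\pi}{\sigma_0}\frac{d\sigma}{d\Omega}\;\leq\;1+\frac{3v_{rel}^2}{4}.
\label{flat}
\end{equation}
We see that the cross section is the same in dwarfs and in clusters to one part in $10^4$. No tuning of the curvature against the warp factor can change this, since the two enter (\ref{squares}) as separate squares. At tree level, the range (\ref{range}) is therefore incompatible with the cluster limits for every bulk in this class.

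The warm scenario has a second problem, which does not rely on cluster data. The angular average of (\ref{deg}) is $S+(3s-4M^2)C^s/6f^4$. It is a real symmetric matrix on the $N(N+1)/2$ two-branon $s$-wave states. If tree-level unitarity holds at $\sqrt s=\Lambda$, with $M\ll\Lambda\ll f$, its eigenvalues are bounded in modulus by $16\pi$. Adding their squares we get $3\Lambda^4|R|^2/4f^8\leq128\pi^2N(N+1)$. The curvature term $\sigma_R$ of (\ref{sigma0}), which exists only for $N\geq2$, then satisfies:
\begin{equation}
\sigma_R\leq\frac{64\pi(N+1)}{9N}\frac{M^2}{\Lambda^4}\leq\frac{32\pi}{3}\frac{M^2}{\Lambda^4}.
\label{unit}
\end{equation}
This term accounts for $64/69$ of (\ref{old}). If it reaches the range (\ref{range}) with $M\leq180$ eV, then $\Lambda\lesssim 7$ MeV in any geometry. However, light branons with $f\gtrsim200$ GeV decouple at $T_f\gtrsim0.3$ GeV \cite{cosmo}. Their freeze-out thus takes place outside the effective theory used to compute it.

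\section{Non-degenerate branons}

According to (\ref{amp}), a rapid velocity dependence can arise from a cubic coupling to a much lighter branon. Such couplings are usually discarded by invoking the symmetry $\pi\to-\pi$. This is more than is needed. A single reflection already reverses the orientation of the extra space, and other discrete isometries can keep the branons stable.

Let the extra space be the round $S^3$, described by a unit vector $(n_0,n_1,n_2,n_3)$. We choose the warp factor $W^4=1+V/f^4$ with:
\begin{eqnarray}
V&=&m^2v^2(1-n_0)+\frac{M^2v^2}{2}\Big[n_1^2+n_2^2\nonumber\\
&+&\kappa\,(n_1^2-n_2^2)\;\mbox{Im}\,(n_0+in_3)^k\Big],
\label{pot}
\end{eqnarray}
where $m\ll M$, $0<\kappa<1$ and $k$ is a positive integer. We assume $MR_B\ll1$. The difference between $h$ and $g$, and the $P$ terms, are then negligible in halos.

Since $|n_0+in_3|\leq1$, the bracket in (\ref{pot}) is non-negative, and $n_0=1$ is the only absolute minimum. The potential has a shallow valley along the circle $n_0+in_3=e^{i\psi}$. It is invariant under $n_1\to-n_1$, under $n_2\to-n_2$, and under the exchange
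\begin{equation}
(n_1,n_2,n_3)\to(n_2,n_1,-n_3).
\label{exch}
\end{equation}

It is now convenient to use the fields $\vec\pi=(\chi_1,\chi_2,\phi)=v(n_1,n_2,n_3)$, for which:
\begin{eqnarray}
{\cal L}_{Br}&=&\frac12(\partial\vec\pi)^2-\frac{m^2}{2}\vec\pi^{\,2}-\frac{M^2}{2}(\chi_1^2+\chi_2^2)\nonumber\\
&-&\frac{\mu}{2}\,\phi\,(\chi_1^2-\chi_2^2)\nonumber\\
&+&\frac{(\vec\pi\cdot\partial\vec\pi)^2}{2v^2}-\frac{m^2(\vec\pi^{\,2})^2}{8v^2}+\Od(\pi^5),
\label{lag2}
\end{eqnarray}
with $\mu=\kappa kM^2/v$. The two $\chi$ have squared mass $M^2+m^2\simeq M^2$ and couple with opposite signs to $\phi$, whose mass is $m$. The reflections make the $\chi$ stable, and (\ref{exch}) does the same for $\phi$. The last line gives the contact amplitude $\delta_{ab}\delta_{cd}(s-m^2)/v^2$ plus crossed terms.

We must check that the hierarchy $m\ll M$ survives radiative corrections. SM loops depend on the branons only through $\hat g$, so the potential they generate is proportional to $W^4$ and just renormalizes the tension. As for branon loops, the three terms of (\ref{pot}) are, up to constants, spherical harmonics of degrees $\ell=1$, $2$ and $k+2$. Indeed, the last one is a product of harmonic polynomials in disjoint variables. To first order in $V$, the $SO(4)$ symmetry only allows each harmonic to be rescaled, at any number of loops \cite{gegenbauer}. The terms proportional to $M^2$ are constant along the valley, so their rescaling does not contribute to $m^2$.

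At one loop the relative rescaling is $\ell(\ell+2)\Lambda^2/32\pi^2v^2$, and accordingly we take as the cutoff of the theory
\begin{equation}
\Lambda\simeq 4\pi v/k .
\end{equation}
A contribution to $m^2$ appears at second order in $V$. Along the valley, the heavy branons have $M_\pm^2=M^2(1\pm\kappa\sin k\psi)$. The leading logarithm of the one-loop potential, $\sum_\pm M_\pm^4\ln(M^2/\Lambda^2)/64\pi^2$, equals a constant plus $\delta m^2v^2\sin^2(k\psi)/2k^2$, where:
\begin{equation}
\delta m^2=-\frac{\mu^2}{16\pi^2}\ln\frac{\Lambda^2}{M^2}.
\label{dm}
\end{equation}
No fine tuning is needed if $|\delta m^2|\lesssim m^2$. Moreover, $\sin^2k\psi\leq2k^2(1-\cos\psi)$, so this term does not move the absolute minimum as long as the corrected $m^2$ is positive. From now on $m$, $M$ and $\mu$ denote the renormalized values.

Let us consider a halo made of $\chi_1$ and $\chi_2$ in equal parts. We define $z=(Mv_{rel}/m)^2$ and $x=\sin^2(\theta/2)$, with $\theta$ the scattering angle. Then $t=-m^2zx$ and $u=-m^2z(1-x)$, and $\phi$ exchange gives:
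\begin{eqnarray}
\A_{1111}=\A_{2222}&=&\frac{\mu^2}{m^2}(D_t+D_u),\nonumber\\
\A_{1212}=\A_{2121}&=&-\frac{\mu^2}{m^2}D_t,\nonumber\\
\A_{1221}=\A_{2112}&=&-\frac{\mu^2}{m^2}D_u,
\end{eqnarray}
where $D_t=(1+zx)^{-1}$ and $D_u=(1+z-zx)^{-1}$. For $\kappa k\gtrsim1$, the contact and $s$-channel terms are $\Od(\mu^2/M^2)$, which is a relative correction of order $m^2/M^2+v_{rel}^2$. From (\ref{dsig}) with $N_h=2$ we find:
\begin{eqnarray}
\frac{d\sigma}{d\Omega}&=&\frac{\sigma_0}{12\pi}\left(D_t^2+D_tD_u+D_u^2\right),\\
\sigma_0&=&\frac{3\mu^4}{128\pi M^2m^4}=\frac{3M^2}{128\pi v^4}\left(\frac{\kappa kM}{m}\right)^4 .
\label{new}
\end{eqnarray}
Compared with (\ref{old}), the last factor allows the same cross section to be reached with a much larger $v$.

Heat conduction in halos is governed by the viscosity cross section $\sigma_V=\frac32\int\sin^2\theta\,d\sigma$ \cite{yang}, which equals $\sigma$ for isotropic scattering. In our case $\sigma_V=\sigma_0(4I_1+2I_2)$ where, with $L=\ln(1+z)$:
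\begin{eqnarray}
I_1&=&\int_0^1\!dx\,x(1-x)D_t^2=\frac{(2+z)L-2z}{z^3},\nonumber\\
I_2&=&\int_0^1\!dx\,x(1-x)D_tD_u=\frac{1}{z^2}-\frac{2(1+z)L}{z^3(2+z)}.\nonumber
\end{eqnarray}
Therefore:
\begin{equation}
\sigma_V=\frac{2\sigma_0}{z^3}\left[\frac{2(z^2+3z+3)}{z+2}\ln(1+z)-3z\right].
\label{sigV}
\end{equation}
This tends to $\sigma_0$ for $v_{rel}\ll m/M$, and falls as $v_{rel}^{-4}$, up to a logarithm, for $v_{rel}\gg m/M$.

As a reference point we take:
\begin{eqnarray}
&&M=20\ \mbox{MeV},\quad m=6\ \mbox{keV},\quad f=2\ \mbox{TeV},\nonumber\\
&&v=900\ \mbox{GeV},\quad k=40,\quad\kappa=3/4 .
\label{point}
\end{eqnarray}
Then $\mu=13.3$ keV, $m/M$ corresponds to $90$ km s$^{-1}$, and $\sigma_0/M=5.0$ cm$^2$ g$^{-1}$. Table I shows the values of (\ref{sigV}). They lie in the range (\ref{range}) from $30$ to $200$ km s$^{-1}$. In clusters they are below even the strongest limit quoted in \cite{maroto}, $0.02$ cm$^2$ g$^{-1}$ \cite{miralda}. Notice that $\sigma_V$ and $\Lambda$ depend on $k$ and $v$ only through $v/k$. We choose a large $k$ because it slows down the branon reactions in the early universe, so that the abundance can be obtained analytically.

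\begin{table}[h]
\begin{ruledtabular}
\begin{tabular}{lccccc}
$v_{rel}$ (km s$^{-1}$) & 30 & 100 & 200 & 1000 & 1500\\
$\sigma_V/M$ (cm$^2$ g$^{-1}$) & 4.5 & 2.0 & 0.57 & 0.0044 & 0.0011
\end{tabular}
\end{ruledtabular}
\caption{Cross section (\ref{sigV}) at the reference point (\ref{point}).}
\end{table}

All our approximations hold at this point. The Born parameter of the Yukawa potential is $\mu^2/(16\pi Mm)=3\cdot10^{-5}$. The cutoff is $\Lambda\simeq280$ GeV, and (\ref{dm}) gives $|\delta m^2|\simeq0.6\,m^2$. The inverse radius is $R_B^{-1}=4.4$ TeV, so that $W^4-1\lesssim(MR_B)^2=2\cdot10^{-11}$. Finally, the relation $R_B=M_D^{-1}(M_P/M_D)^{2/3}$, with $M_P$ the Planck mass, gives $M_D\simeq7\cdot10^9$ GeV, well above $f$.

The ATLAS monojet search \cite{atlas} requires $M_2\gtrsim1.5$ TeV for a light scalar with coupling $\partial_\mu\pi\partial_\nu\pi\,T^{\mu\nu}/M_2^4$. For three branons $M_2^{-8}=3/(4f^8)$, which gives $f\gtrsim1.5$ TeV. This limit is only indicative, since the search probes energies above $\Lambda$, but (\ref{point}) satisfies it.

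\section{Thermal vs.\ non-thermal production}

If these branons had reached equilibrium with the SM, they would have decoupled while relativistic and would overclose the universe. Misalignment, on the other hand, is too inefficient: the result of \cite{maroto}, $\Omega_{Br}h^2\simeq6.5\cdot10^{-20}Nv^2M^{1/2}\,\mbox{GeV}^{-5/2}$, is of order $10^{-14}$ here. However, the coupling (\ref{SM}) also creates branons when the reheating temperature $T_{RH}$ is below $T_f$. For a single scalar this freeze-in was studied in \cite{brax}. We assume that reheating is instantaneous and populates only SM particles, with $M\ll T_{RH}\ll\Lambda$.

Masses can be neglected during production, so the three species are created at the same rate. Since $T^{\mu\nu}$ is conserved, the amplitude to create a pair with momenta $k_{1,2}$ is $q_\mu q_\nu\langle T^{\mu\nu}\rangle/f^4$, with $q=(k_1-k_2)/2$. For two gauge bosons of opposite helicities, and for a Weyl fermion and its antiparticle, we obtain respectively:
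\begin{equation}
|\A_V|=\frac{s^2\sin^2\theta}{8f^4},\qquad
|\A_W|=\frac{s^2|\sin\theta\cos\theta|}{8f^4}.
\end{equation}
The angular averages of their squares are $s^4/120f^8$ and $s^4/480f^8$. The number of branons of each species created per unit time and volume is:
\begin{equation}
\gamma=\sum\int\frac{d^3p_1\,{\cal N}_1}{(2\pi)^32E_1}\frac{d^3p_2\,{\cal N}_2}{(2\pi)^32E_2}\,\frac{\langle|\A|^2\rangle}{8\pi},
\end{equation}
where the sum runs over SM fields and ${\cal N}_{1,2}$ are their occupation numbers. The average of $s^4$ over directions is $256E_1^4E_2^4/5$. For bosons $\int dE\,E^5{\cal N}=8\pi^6T^6/63$, and for fermions there is an extra factor $31/32$. With $n_V$ gauge bosons and $n_W$ Weyl fermions we get:
\begin{equation}
\gamma=\frac{16\pi^7}{297675}\left[n_V+\frac{n_W}{4}\left(\frac{31}{32}\right)^2\right]\frac{T^{12}}{f^8}.
\end{equation}
The gauge boson term agrees with the rate of the inverse process in \cite{cosmo}.

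At a few GeV we treat the plasma as an ideal gas with $n_V=9$, $n_W=39$ and $g_*=86.25$, so that $\gamma=2.95\,T^{12}/f^8$. Let $X$ be the number of branons of each species per unit entropy. It obeys $dX/dT=-\gamma/(s_eHT)$, where $s_e=2\pi^2g_*T^3/45$ and $H=1.66\,g_*^{1/2}T^2/M_P$. The integration gives:
\begin{equation}
X=\left.\frac{\gamma}{7s_eH}\right|_{T_{RH}}=7.2\cdot10^{-4}\,\frac{M_PT_{RH}^7}{f^8}.
\end{equation}
The two heavy species contribute $\Omega_{Br}h^2=2.74\cdot10^8\,(2MX/\mbox{GeV})$, that is:
\begin{equation}
\Omega_{Br}h^2\simeq0.12\,\frac{M}{20\,\mbox{MeV}}\left(\frac{T_{RH}}{2.28\,\mbox{GeV}}\right)^{7}\left(\frac{2\,\mbox{TeV}}{f}\right)^{8}.
\label{omega}
\end{equation}
At the reference point $X=1.1\cdot10^{-8}$. This is far below the equilibrium value $3\cdot10^{-3}$, which justifies neglecting the inverse process. The pairs are created with $\langle s\rangle^{1/2}\simeq11\,T_{RH}\simeq25$ GeV, well below $\Lambda$. A $30\%$ correction to $X$, as might come from QCD interactions and quark masses, would shift $T_{RH}$ by only $4\%$.

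We next need the momentum distribution. In the Boltzmann approximation, detailed balance gives a spectrum proportional to $p^5e^{-p/T}$, with $\langle p\rangle=6T$ and $\langle1/p\rangle=1/(5T)$. If elastic collisions bring it to kinetic equilibrium, the second value becomes $1/(4T)$. The later entropy release in the plasma lowers $p/T$ by at most a factor $(86.25/3.91)^{1/3}=2.8$. In both limits we therefore have $\langle p\rangle\leq6T$ and $\langle1/p\rangle<1/T$, and we use these values in what follows.

The reaction which could spoil (\ref{omega}) is $\chi\chi\leftrightarrow\phi\phi$. Neglecting $m$, and with $\beta^2=1-4M^2/s$, its amplitude is:
\begin{equation}
\A=\frac{s}{v^2}+\frac{4\mu^2}{s(1-\beta^2\cos^2\theta)}\leq\frac{s}{v^2}+\frac{\mu^2}{M^2}.
\end{equation}
In either direction $\sigma v_{rel}\leq\langle\A^2\rangle/(64\pi E_1E_2)$ and $4M^2\leq s\leq4E_1E_2$. Thus:
\begin{equation}
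\sigma v_{rel}\leq\frac{\mu^4}{32\pi M^4E_1E_2}+\frac{E_1E_2}{2\pi v^4}.
\label{conv}
\end{equation}
In the first term, the average of $1/E_1E_2$ is at most $\min(M^{-2},T^{-2})$, whose integral over $T$ is $2/M$. The second term comes from the $SO(3)$-invariant contact interaction. This keeps the three populations equal while the masses are negligible, so we only count it for $T<10M$, using $\langle E\rangle^2\leq M^2+36T^2$. Since $s_e/(HT)\lesssim2.5M_P$, the relative change of the $\chi$ abundance is estimated from above by:
\begin{equation}
\frac{|\delta X|}{X}\lesssim2.5\,M_PX\left[\frac{\mu^4}{16\pi M^5}+\frac{6\cdot10^3M^3}{\pi v^4}\right],
\label{tau}
\end{equation}
which is $0.07$ at the reference point.

Reactions which change the total number of branons would matter only for cross sections of order $(2.5M_PXT_{RH})^{-1}\sim10^{-12}$ GeV$^{-2}$. We have only estimated them dimensionally. Up to logarithms, the cubic, quintic and derivative vertices give $\mu^6/(256\pi^3M^8)$, $\mu^2k^4/(512\pi^3v^4)$ and $s^3/(10^7v^8)$. The emission of a $\phi$ in a contact collision gives $\mu^2s/(512\pi^3M^2v^4)$. All four are below $10^{-19}$ GeV$^{-2}$, which leaves a margin of seven orders of magnitude.

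The relics are cold. Their mean momentum today, outside halos, is $6T_0/2.8\simeq5\cdot10^{-4}$ eV, with $T_0$ the photon temperature. This corresponds to a velocity of $2.5\cdot10^{-11}$, whereas the Ly-$\alpha$ limit of $5.7$ keV on thermal relics \cite{irsic} allows about $10^{-8}$. The light branons do not heat them. The amplitude for $\chi\phi\to\chi\phi$ is bounded by $|t|/v^2+\mu^2/M^2$, so the number of such collisions per particle at $T<10M$ is of the order of (\ref{tau}).

The $\phi$ population is also harmless. It carries at most a fraction $8X\sim10^{-7}$ of the radiation density while relativistic, and a fraction $m/2M=1.5\cdot10^{-4}$ of the dark matter today. Annihilation into SM particles, with $\sigma v_{rel}\lesssim M^6/f^8\sim10^{-37}$ GeV$^{-2}$, is negligible.

The reference point belongs to a continuous family. Let us lower $M$ at fixed $m/M$, $\sigma_0/M$, $k$, $\kappa$, $f$ and $\Omega_{Br}$. Table I does not change, while:
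\begin{equation}
\mu\propto M^{7/4},\quad v,\Lambda\propto M^{1/4},\quad T_{RH}\propto M^{-1/7}.
\end{equation}
Both terms in (\ref{tau}) decrease as $M$, and $|\delta m^2|/m^2$ decreases as $M^{3/2}$ up to the logarithm. At $M=1$ MeV we find $\Lambda\simeq130$ GeV, $T_{RH}\simeq3.5$ GeV and a present velocity of $5\cdot10^{-10}$. The scenario therefore works at least over the interval $1\ \mbox{MeV}\leq M\leq20$ MeV.

\section{Conclusions}

We have obtained the tree-level branon cross section for an arbitrary warped bulk. When the branons are degenerate and have no cubic couplings, it is a sum of two squares and is constant over halo velocities. No geometry in this class, which contains the warm scenario of \cite{maroto}, is collisional in galaxies and compatible with clusters.

An anisotropic warp factor changes this result, because the brane then supplies its own mediator. On $S^3$ we have found cold, non-thermal branons with $M=1$--$20$ MeV which meet both requirements, with a radiatively stable spectrum and the observed abundance. Compared with the warm scenario, the mass is larger by up to five orders of magnitude and the cutoff by more than four.

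The construction is an effective theory. We have not derived the warp factor from bulk sources, nor specified the physics above $\Lambda$. We have also assumed the minimal coupling (\ref{action}) and instantaneous reheating. A slower reheating enhances the abundance logarithmically \cite{brax} and would lower the required $T_{RH}$, but it would not affect the cross section (\ref{sigV}).

\begin{thebibliography}{99}
\bibitem{spergel} D.N. Spergel and P.J. Steinhardt, Phys. Rev. Lett. {\bf 84}, 3760 (2000).
\bibitem{dave} R. Dav\'e, D.N. Spergel, P.J. Steinhardt and B.D. Wandelt, Astrophys. J. {\bf 547}, 574 (2001).
\bibitem{KTY} M. Kaplinghat, S. Tulin and H.-B. Yu, Phys. Rev. Lett. {\bf 116}, 041302 (2016).
\bibitem{sagunski} L. Sagunski {\it et al.}, JCAP {\bf 01}, 024 (2021).
\bibitem{andrade} K.E. Andrade {\it et al.}, Mon. Not. Roy. Astron. Soc. {\bf 510}, 54 (2022).
\bibitem{yukawa} J.L. Feng, M. Kaplinghat and H.-B. Yu, Phys. Rev. Lett. {\bf 104}, 151301 (2010); A. Loeb and N. Weiner, Phys. Rev. Lett. {\bf 106}, 171302 (2011); S. Tulin, H.-B. Yu and K.M. Zurek, Phys. Rev. D {\bf 87}, 115007 (2013).
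\bibitem{review} S. Tulin and H.-B. Yu, Phys. Rept. {\bf 730}, 1 (2018).
\bibitem{doma} R. Sundrum, Phys. Rev. D {\bf 59}, 085009 (1999); A. Dobado and A.L. Maroto, Nucl. Phys. B {\bf 592}, 203 (2001).
\bibitem{CDM} J.A.R. Cembranos, A. Dobado and A.L. Maroto, Phys. Rev. Lett. {\bf 90}, 241301 (2003).
\bibitem{cosmo} J.A.R. Cembranos, A. Dobado and A.L. Maroto, Phys. Rev. D {\bf 68}, 103505 (2003), hep-ph/0307062.
\bibitem{maroto} A.L. Maroto, {\it The nature of branon dark matter}, Phys. Rev. D {\bf 69}, 043509 (2004), hep-ph/0310272.
\bibitem{hui} L. Hui, Phys. Rev. Lett. {\bf 86}, 3467 (2001).
\bibitem{pheno} J.A.R. Cembranos and A.L. Maroto, arXiv:1602.07270.
\bibitem{magic} S. Abe {\it et al.} (MAGIC Collaboration), JCAP {\bf 03}, 020 (2025); J. Zuriaga-Puig, P. de la Torre Luque and V. Gammaldi, arXiv:2605.20117.
\bibitem{brax} P. Brax, K. Kaneta, Y. Mambrini and M. Pierre, arXiv:2011.11647.
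\bibitem{boot} Q. Chen, Z.-H. Wang and S.-Y. Zhou, arXiv:2607.13141.
\bibitem{theta} C. Garc\'{\i}a-Cely, G. Landini and \'O. Zapata, arXiv:2405.10367.
\bibitem{mediators} E. Ma, arXiv:1608.08277; M. Rosenlyst, arXiv:2412.19371; M. Duch, B. Grzadkowski and D. Huang, arXiv:1910.01238.
\bibitem{hall} L.J. Hall, K. Jedamzik, J. March-Russell and S.M. West, JHEP {\bf 03}, 080 (2010).
\bibitem{regimes} N. Bernal, X. Chu, C. Garc\'{\i}a-Cely, T. Hambye and B. Zaldivar, JCAP {\bf 03}, 018 (2016).
\bibitem{gegenbauer} G. Durieux, M. McCullough and E. Salvioni, arXiv:2110.06941.
\bibitem{twin} Z. Chacko, H.-S. Goh and R. Harnik, Phys. Rev. Lett. {\bf 96}, 231802 (2006); A. Hook, Phys. Rev. Lett. {\bf 120}, 261802 (2018).
\bibitem{geom} R. Nagai, M. Tanabashi, K. Tsumura and Y. Uchida, Phys. Rev. D {\bf 100}, 075020 (2019); T. Cohen, N. Craig, X. Lu and D. Sutherland, arXiv:2108.03240.
\bibitem{yang} D. Yang and H.-B. Yu, JCAP {\bf 09}, 077 (2022).
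\bibitem{miralda} J. Miralda-Escud\'e, Astrophys. J. {\bf 564}, 60 (2002).
\bibitem{atlas} ATLAS Collaboration, Phys. Rev. D {\bf 103}, 112006 (2021).
\bibitem{irsic} V. Ir\v{s}i\v{c} {\it et al.}, Phys. Rev. D {\bf 109}, 043511 (2024).
\end{thebibliography}

\end{document}
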